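\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Nonradial static Chern-Simons-Schr\"odinger solutions]{Nonradial static solutions with finite charge for the Chern-Simons-Schr\"odinger system with an arbitrary power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
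For every power $p>1$ other than the cubic one, we construct infinitely many static multivortex solutions of the Chern-Simons-Schr\"odinger system with finite charge, decaying gauge potentials and nonradial density. For $p\le5/3$ we show that no static solution in this class has a radial density. We also obtain nonradial standing waves of the cubic Jackiw-Pi model for every coupling $\lambda>1$, $\lambda\ne2$.
\end{abstract}

\maketitle

\section{Introduction}

The Chern-Simons-Schr\"odinger system
\begin{equation}\label{CSS}\tag{$\mathcal{CSS}$}
\begin{array}{l}
iD_0\phi+(D_1D_1+D_2D_2)\phi+\lambda|\phi|^{p-1}\phi=0,\\
\de_0A_1-\de_1A_0={\rm Im}(\bar\phi D_2\phi),\\
\de_0A_2-\de_2A_0=-{\rm Im}(\bar\phi D_1\phi),\\
\de_1A_2-\de_2A_1=\frac12|\phi|^2
\end{array}
\end{equation}
governs a planar matter field $\phi:\R\times\R^2\to\mathbb C$ that carries its own magnetic flux. The potentials $A_\mu$ are real, $D_\mu=\de_\mu+iA_\mu$, $p>1$ and $\lambda>0$.

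Jackiw and Pi \cite{JP,JP2} introduced the model with $p=3$. At the self-dual coupling $\lambda=1$ they reduced the static problem to the Liouville equation. The resulting densities $8|f'|^2/(1+|f|^2)^2$, with $f$ rational, can have many vortices and are in general not radial; see \cite{ALN} for a classification. As in \cite{JP2,AP}, we fix the gauge by $\nabla\cdot{\bf A}=0$, where ${\bf A}=(A_1,A_2)$, together with the fall-off condition
\begin{equation}\label{FO}\tag{$\mathcal{FO}$}
|A_0(x)|+|{\bf A}(x)|=O(1/|x|)\qquad\text{as }|x|\to\infty.
\end{equation}

Away from self-duality, most of the existence theory uses the ansatz
\begin{equation}\label{ansatz}
\phi=e^{i\om t}u(r)e^{im\vartheta},\qquad u\text{ real},\quad m\in\Z,
\end{equation}
in polar coordinates. Standing waves with $\om>0$ were found by Byeon, Huh and Seok \cite{BHS,BHS2}, and the range $1<p<3$ was analysed in \cite{PR,JPR}. Gou and Zhang \cite{GZ} obtained ground states of prescribed charge without imposing symmetry, and proved that they are radial for $p<3$ and small charge. Multi-peak constructions such as \cite{DLY,HWY} use an external potential to hold the peaks in place.

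The static case $\om=0$ is a zero mass problem. For $p>3$, Azzollini and Pomponio \cite{AP} found a solution of the form \eqref{ansatz} with $m=0$ and positive energy. They proved that it has finite charge, and satisfies \eqref{FO}, when $p>9$. Recently Marinho and Perera \cite{MP} (see also \cite{Pe}) obtained infinitely many radial static solutions of finite energy for each $p>3$.

This leaves two basic questions. For which powers does \eqref{CSS} have static solutions with finite charge? And do multivortex solutions like those of Jackiw and Pi exist without self-duality? We answer both.

\begin{definition}
A \emph{localized solution} with frequency $\om\ge0$ is a solution $(e^{i\om t}\phi(x),A_0(x),{\bf A}(x))$ of \eqref{CSS} with $0\not\equiv\phi\in C^2\cap H^1(\R^2)$ and $A_\mu\in C^1(\R^2)$, which satisfies $\nabla\cdot{\bf A}=0$ and \eqref{FO}. It is \emph{static} if $\om=0$. It is \emph{nonradial} if $|\phi|$ is not radial about any point.
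\end{definition}

With $D=(D_1,D_2)$ and ${\bf j}={\rm Im}(\bar\phi D\phi)$, such a solution satisfies
\begin{equation}\label{stat}
-D^2\phi+(\om+A_0)\phi=\lambda|\phi|^{p-1}\phi,\qquad
\nabla A_0=(-j_2,j_1),\qquad {\rm curl}\,{\bf A}=\tfrac12|\phi|^2.
\end{equation}
Its charge is $Q=\frac12\|\phi\|_2^2$ and its energy is $E=\frac12\|D\phi\|_2^2-\frac{\lambda}{p+1}\|\phi\|_{p+1}^{p+1}$.

\begin{theorem}\label{th:main}
Let $p>1$, $p\neq3$ and $\lambda>0$. There are $N\ge2$, $Q_*>0$ and distinct rational numbers $m_1,\dots,m_N$, congruent modulo $1$, with the following property. For every large integer $k$ with $km_1\in\Z$ there is a static localized solution $\phi_k$ such that
\begin{itemize}
\item[(i)] $\phi_k$ is nonradial, and $|\phi_k|$ is invariant under the dihedral group of order $2k$;
\item[(ii)] $\phi_k$ has degrees $km_1,\dots,km_N$ on $N$ concentric circles, and at least $k$ zeros between any two consecutive circles;
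\item[(iii)] $Q(\phi_k)=(Q_*+o(1))k$.
\end{itemize}
The energy of $\phi_k$ is positive if $p>3$ and negative if $p<3$. If $p>7/3$, one can take $N=2$.
\end{theorem}

Together with the solutions of Jackiw and Pi, this shows that for $\lambda=1$ the system has infinitely many nonradial static solutions with finite charge for \emph{every} $p>1$. For small powers, no such solution can be found within the ansatz \eqref{ansatz}.

\begin{theorem}\label{th:non}
If $1<p\le2$, the matter field of every static localized solution has a zero. If $1<p\le5/3$, every static localized solution is nonradial.
\end{theorem}

The construction also works at positive frequency, and so reaches the cubic model above the self-dual coupling. Recall that this model has no standing waves when $\lambda<1$ \cite{GZ}.

\begin{theorem}\label{th:waves}
Let $\om>0$. Assume that either $p>3$, or $p=3$ and $\lambda\in(1,\infty)\setminus\{2\}$. Then there are infinitely many localized solutions with frequency $\om$ that have the properties {\rm(i)--(iii)} of Theorem \ref{th:main}, with $N=2$.
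\end{theorem}

To our knowledge, these are the first nonradial localized solutions of the autonomous system outside the self-dual case. Our configuration degenerates at $p=3$, $\lambda=2$, and we do not treat that value. We do not claim that the exponent $5/3$ is optimal.

The solutions consist of thin concentric rings of radius comparable to $k$, with different winding numbers. Locally each ring is a straight stripe, which has a tension. An isolated ring is in equilibrium when its tension vanishes. For $p>7/3$ there is a static stripe without tension, and we place a counter-rotating copy of it inside. For $p<7/3$ the outermost ring always tends to expand. We hold it back with a stack of rings under positive tension, at mutual distances of order $\log k$, which attract each other through the nonlinearity. The main difficulty is then arithmetic. The winding numbers must be commensurable, but they must not resonate with the transverse modes of any ring, and these modes are not explicit.

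Several ingredients have precedents. The stripe without interior flux is the limit problem of Pomponio and Ruiz \cite{PR}. Single rings of large winding number for the nonlinear Schr\"odinger equation appear in \cite{PW,Mi}. The reduction follows the scheme of \cite{FW}, used for spherical layers and their clusters in \cite{AMN,MNW}. The continuation through a spectral threshold in the Appendix is in the spirit of the gap lemma \cite{GaZ}.

Section \ref{se:ff} sets up the problem and introduces chains of stripes. Section \ref{se:glue} turns a balanced chain into exact solutions. Such chains are found in Sections \ref{se:two} and \ref{se:small}. Section \ref{se:energy} determines the sign of the energy and proves Theorem \ref{th:non}.

The letters $C,c$ stand for positive constants, and $\la\cdot,\cdot\ra$ is the real $L^2$ pairing. A quadratic form is called degenerate if its bilinear form has a nontrivial kernel.

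\section{Functional framework}\label{se:ff}

Fix $m_1\in\Q$ and a positive integer $k$ with $km_1\in\Z$. Put $\e=1/k$ and
\[
x=ke^{\e s}(\cos\e y,\sin\e y),\qquad W=e^{2\e s},\qquad w=(1+W)^{2+1/(p-1)}.
\]
The Euclidean metric becomes $W(ds^2+dy^2)$. Integrals in $(s,y)$ are taken over $\R\times(0,2\pi)$ with the measure $ds\,dy/2\pi$. Let $\cH$ be the space of functions $\psi=\sum_{m\in m_1+\Z}\psi_m(s)e^{imy}$, with real $\psi_m$, for which
\[
\|\psi\|^2=\int w^2\big(|\nabla\psi|^2+(1+\om W)|\psi|^2\big)<\infty.
\]
These functions are single valued in $x$. Let $\cH_*$ be the space of distributions $F$ of the same form with $\|F\|_*=\sup_{\|\eta\|\le1}\la F,w^2\eta\ra<\infty$.

We work in the gauge in which the radial component of ${\bf A}$ vanishes. Define
\[
h=\frac12\int_{-\infty}^sW|\psi|^2ds',\qquad D_y=\de_y+ih,\qquad
A_0=\int_s^\infty{\rm Im}(\bar\psi D_y\psi)\,ds',
\]
and
\begin{align*}
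I_\e(\psi)&=\int\frac12|\psi_s|^2+\frac12|D_y\psi|^2+W\Big(\frac\om2|\psi|^2-\frac\lambda{p+1}|\psi|^{p+1}\Big),\\
S(\psi)&=-\psi_{ss}-D_y^2\psi+W\big(\om+A_0-\lambda|\psi|^{p-1}\big)\psi.
\end{align*}

\begin{proposition}\label{pr:frame}
The map $S:\cH\to\cH_*$ is $C^1$ and $I_\e'=S$. On bounded sets, $S'$ is bounded and H\"older continuous, uniformly in $\e$. If $\psi\ne0$ and $S(\psi)=0$, then $e^{i\chi}\psi$ is the matter field of a localized solution, for some real Lipschitz function $\chi$ on $\R^2$.
\end{proposition}

\begin{proof}
Since $|w'|\le C\e w$, the trace inequality gives $\sup_y\int w^2|\psi|^2ds\le C\|\psi\|^2$. Hence $0\le h\le C\|\psi\|^2\min\{1,W\}$. As $W$ increases, $W|A_0|\le\int_\R W|\psi||D_y\psi|\,ds'$, and the right side is bounded in $L^2(dy)$. The multilinear versions of these bounds control all the polynomial terms of $S$. The power term is controlled by the Sobolev inequality, because $W\le w^{p-1}$. Fubini's theorem gives $I_\e'=S$.

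Let $S(\psi)=0$. Testing with $i\zeta\psi$, for $\zeta$ real, shows that the current $(j_s,j_y)={\rm Im}(\bar\psi\psi_s,\bar\psi D_y\psi)$ is divergence free. As $\de_sA_0=-j_y$, the distribution $\de_yA_0-j_s$ does not depend on $s$. It tends to zero as $s\to\infty$, so it vanishes. Thus $\psi$, $A_0$ and ${\bf A}'=h\,dy$ solve \eqref{stat} weakly in $\R^2\setminus\{0\}$.

In the variable $x$ we have $\psi\in H^1$, $|x|^3\psi\in L^2$, ${\bf A}'\in L^\infty$ and $A_0\in L^2_{\rm loc}$. Therefore the last two equations of \eqref{stat} hold across the origin. The angular means of $A_0$ tend to zero at infinity and $\nabla A_0\in L^q$ for $1\le q<2$. So $A_0\in L^q$ for $2<q<\infty$. The first equation also extends, since a point has zero capacity.

The field ${\bf A}=\frac1{4\pi}\frac{x^\perp}{|x|^2}*|\psi|^2$ is bounded, is divergence free and has the same curl as ${\bf A}'$. Write ${\bf A}'-{\bf A}=\nabla\chi$ and $\phi=e^{i\chi}\psi$. Then $(\phi,A_0,{\bf A})$ solves \eqref{stat}. Interior $W^{2,q}$ estimates give, for large $|x|$,
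\[
|\phi(x)|+|\nabla\phi(x)|\le C\|\phi\|_{L^2(B_1(x))}\le C|x|^{-3},
\]
and \eqref{FO} follows. Schauder estimates give $A_\mu\in C^1$ and $\phi\in C^2$.
\end{proof}

The next lemma will detect the loss of symmetry.

\begin{lemma}\label{le:radial}
If a localized solution has $\rho=|\phi|^2$ radial about the origin, then it has the form \eqref{ansatz} up to a constant phase, and $A_0$ is radial.
\end{lemma}

\begin{proof}
The field ${\bf A}$ is determined by its curl, so it is tangential and rotation invariant. In $\{\rho>0\}$ we have ${\rm curl}({\bf j}/\rho)=\rho/2$, that is,
\begin{equation}\label{A0}
-{\rm div}(\rho^{-1}\nabla A_0)=\rho/2.
\end{equation}
On each circle where $\rho=0$ we have $\nabla A_0=0$. Hence the difference between $A_0$ and any rotation of it vanishes on $\{\rho=0\}$ and at infinity. By \eqref{A0} and the maximum principle, $A_0$ is radial.

On an annulus where $\rho>0$, the gradient of the phase is ${\bf j}/\rho-{\bf A}$, which is tangential and rotation invariant. So $\phi$ has the stated form there. Each angular Fourier coefficient of $\phi$ solves a real linear ordinary differential equation in $r$, and uniqueness extends this form to the plane.
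\end{proof}

We now describe the building blocks. Set
\[
\gamma=\frac{5-p}{p-1},\qquad\theta=\frac{p-1}{p+3}=\frac1{\gamma+2}.
\]
For $\Om>0$ let $u$ be the positive even solution in $H^1(\R)$ of $-u''+\Om u=\lambda u^p$. Scaling and the first integral $u'^2=\Om u^2-\frac{2\lambda}{p+1}u^{p+1}$ give
\[
\delta:=\frac12\int u^2=c_0\Om^{\gamma/2},\qquad\int u'^2=2\theta\Om\delta,
\]
with $c_0=c_0(p,\lambda)>0$. The operators $L_+=-\de_s^2+\Om-p\lambda u^{p-1}$ and $L_-=-\de_s^2+\Om-\lambda u^{p-1}$ have kernels $\R u'$ and $\R u$.

A \emph{stripe} is a pair $\sigma=(a,\Om)\in\R\times(0,\infty)$. We associate with it
\begin{gather*}
v(s)=a+\frac12\int_{-\infty}^su^2,\qquad b=a+\delta,\\
\om^-=\Om-a^2,\qquad\om^+=\Om-b^2,\qquad\Lambda=\Om+\gamma ab,
\end{gather*}
and the \emph{tension}
\begin{equation}\label{T}
T=\int(u'^2-v^2u^2)=2\delta\Big(\theta\Om-\frac{a^2+ab+b^2}3\Big).
\end{equation}
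Here $v$ is the velocity along the stripe, and $\om^\pm$ are the values of $\om+A_0$ on its two sides. Differentiation gives
\begin{equation}\label{dT}
dT=b\,d\om^+-a\,d\om^-,\qquad d\om^-\wedge d\om^+=-2\delta\Lambda\Om^{-1}\,d\Om\wedge da.
\end{equation}

Transverse perturbations with wavenumber $\ell$ will be governed by the following form on $H^1(\R)^2$:
\begin{multline}\label{B}
B_{\sigma,\ell}(f,g)=\la L_+f,f\ra+\la L_-g,g\ra+2b\Big(\int uf\Big)^2\\
+\int\Big(\ell^2(f^2+g^2)+4\ell vfg+2\ell ug\int_{-\infty}^suf\Big)ds.
\end{multline}
It is coercive for large $|\ell|$. It is a compact perturbation of a coercive form, hence Fredholm of index zero, whenever
\begin{equation}\label{fred}
\Om+\ell^2>2|\ell|\max\{|a|,|b|\}.
\end{equation}
After a dilation of $s$ and division by a positive constant, it is a polynomial in $(a,b,\ell)/\sqrt\Om$ with fixed coefficients. We call $\ell>0$ \emph{critical} for $\sigma$ if $B_{\sigma,\ell}$ is degenerate.

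\begin{definition}
A \emph{chain} with windings $m_1,\dots,m_N$ and radii $R_1,\dots,R_N>0$ is a list of stripes $\sigma_1,\dots,\sigma_N$ such that
\begin{equation}\label{chain}
\begin{aligned}
R_1a_1&=m_1,&\qquad R_{j+1}a_{j+1}-R_jb_j&=m_{j+1}-m_j,\\
\om_N^+&=\om,&\om_j^+&=\om_{j+1}^-\qquad\qquad(1\le j<N).
\end{aligned}
\end{equation}
Write $\om_0=\om_1^-$ and $\mu_0=m_1$, and for $j\geq1$ write $\om_j=\om_j^+$ and $\mu_j=R_jb_j$. The chain is \emph{admissible} if $R_1\le\dots\le R_N$, the $m_j$ are distinct rational numbers congruent modulo $1$, and
\begin{itemize}
\item[(A1)] the Jacobian of \eqref{chain} with respect to $(\sigma_1,\dots,\sigma_N)$ is invertible;
\item[(A2)] $n/R_j$ is not critical for $\sigma_j$, for all $j$ and all integers $n\ge1$;
\item[(A3)] $\dist(\mu_j,\Z)^2+r^2\om_j>0$ for $0\le j\le N$ and all real $r\in[R_j,R_{j+1}]$, where $R_0=0$ and $R_{N+1}=\infty$.
\end{itemize}
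\end{definition}

By (A1), an admissible chain belongs to a smooth family of chains with the same windings and radii $R_j=e^{\xi_j}$. Conditions (A1)--(A3) persist locally, because (A3) implies \eqref{fred} for the forms in (A2). On this family define
\[
\Phi(\xi_1,\dots,\xi_N)=\sum_jR_j\int\Big(\frac12u_j'^2+\frac12(v_j^2+\om)u_j^2-\frac\lambda{p+1}u_j^{p+1}\Big).
\]
The $j$-th integral equals $T_j+\om_{j-1}a_j-\om_jb_j+\om\delta_j$. By \eqref{chain}, $\Phi=\sum R_jT_j+\sum m_j(\om_{j-1}-\om_j)$, and then \eqref{dT} yields
\begin{equation}\label{dPhi}
\de_{\xi_j}\Phi=R_jT_j.
\end{equation}

\section{Existence of solutions near a balanced chain}\label{se:glue}

This section proves the following result.

\begin{proposition}\label{pr:glue}
Let $\om\ge0$. Suppose that an admissible chain with $N\ge2$ satisfies one of these conditions.
\begin{itemize}
\item[(a)] $R_1<\dots<R_N$, all the $T_j$ vanish, and the Hessian of $\Phi$ is invertible.
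\item[(b)] All the radii equal $R$, and $(p-1)^2\max\Om_j<4\min\Om_j$. The sums $\tau_j=T_1+\dots+T_j$ are positive for $j<N$, and $\tau_N=0$. The function $\varphi(\xi)=\Phi(\xi,\dots,\xi)$ satisfies $\varphi''(\log R)>0$.
\end{itemize}
Then, for every large $k$ with $km_1\in\Z$, there is a localized solution with frequency $\om$ that has the properties {\rm(i)--(iii)} of Theorem \ref{th:main}.
\end{proposition}

Given positions $X=(X_1,\dots,X_N)$, take the chain with radii $R_j=e^{\e X_j}$ and put
\[
U_j(s)=u_j(R_j(s-X_j)),\qquad\Psi_j=U_je^{im_jy},\qquad\Psi=\sum_j\Psi_j,\qquad Z_j=\de_s\Psi_j.
\]
The $Z_j$ are mutually orthogonal. Moreover $U_j$ is comparable to $e^{-\kappa_j|s-X_j|}$, with $\kappa_j=R_j\sqrt{\Om_j}$.

In case (a), we let $\e X$ range over a small fixed ball centred at the given logarithmic radii, and we put $\e_*=\e$. All overlaps between rings are then $O(e^{-c/\e})$.

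In case (b), let $\beta_j=(p+1)\kappa_j\kappa_{j+1}/(\kappa_j+\kappa_{j+1})$, evaluated at the given chain. By the hypothesis on the $\Om_j$, we can fix $\iota>0$ with
\begin{equation}\label{iota}
\frac12+3\iota<\min_j\Big\{\frac p{p+1},\frac{\kappa_j}{\beta_j},\frac{\kappa_{j+1}}{\beta_j}\Big\}.
\end{equation}
Put $\e_*=\e^{1/2+2\iota}$. We use the coordinates
\[
\xi=\e X_N,\qquad t_j=X_{j+1}-X_j-\beta_j^{-1}\log(1/\e)\quad(j<N)
\]
on a small neighbourhood of the box
\[
\mathcal D=\big\{|\xi-\log R|\le\e^{1/2+\iota},\ \max|t_j|\le K\big\}.
\]
The number $K$ will be chosen later. Constants below are independent of $K$ once $\e<\e_0(K)$. By \eqref{iota},
\begin{equation}\label{overlap}
U_j(X_i)+U_iU_j\le C\e^\iota\e_*\qquad(i\ne j).
\end{equation}
The products $U_iU_j$ decay exponentially outside $[X_1,X_N]$, an interval of length $O(\log(1/\e))$. Where $U_j$ and $U_{j+1}$ cross in $(X_j,X_{j+1})$, their common value is comparable to
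\begin{equation}\label{cross}
(\e e^{-\beta_jt_j})^{1/(p+1)}.
\end{equation}

We denote by $M(s)$ and $M'(s)$ the largest and the second largest of the numbers $U_j(s)$.

\begin{lemma}\label{le:res}
In both cases, $\|S(\Psi)\|_*\le C\e_*$.
\end{lemma}

\begin{proof}
Replace $W$ by $R_i^2$ in the contribution of the $i$-th ring, and discard overlaps. By \eqref{chain}, the coefficients acting on $\Psi_j$ become
\begin{equation}\label{frozen}
m_j+h=R_jv_j,\qquad\om+A_0=\Om_j-v_j^2,
\end{equation}
with $v_j$ evaluated at $R_j(s-X_j)$. The resulting equation holds exactly. Freezing $W$ costs $O(\e)$, because $|W-R_i^2|\le C\e|s-X_i|e^{2\e|s-X_i|}$. This settles case (a).

In case (b), overlaps enter $h$ and $A_0$ through products of different profiles and through the tails of $U_i^2$ on the far side of $s$. After multiplication by $\Psi_j$, both contribute $O(\e_*)$ by \eqref{overlap}. Finally,
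\[
\Big||\Psi|^{p-1}\Psi-\sum U_j^{p-1}\Psi_j\Big|\le CM^{p-1}M'.
\]
On $[X_j,X_{j+1}]$, the profiles other than $U_j,U_{j+1}$ are $O(\e^\iota\e_*)$. The function $\max(U_j,U_{j+1})^{p-1}\min(U_j,U_{j+1})$ is, up to a constant, largest at an endpoint or at the crossing. So \eqref{iota}--\eqref{cross} give $M^{p-1}M'\le C\e^\iota\e_*$, with exponential decay outside $[X_1,X_N]$.
\end{proof}

The rings remain coupled as $\e\to0$, since each feels the flux of those inside it. The limit functional, on $N$ copies of the unweighted space $H^1$, is
\[
I_0(\psi_1,\dots,\psi_N)=\sum_j\int\frac12|\de_s\psi_j|^2+\frac12|(\de_y+ih_j)\psi_j|^2+R_j^2\Big(\frac\om2|\psi_j|^2-\frac{\lambda|\psi_j|^{p+1}}{p+1}\Big),
\]
where
\[
h_j=H_j(y)+\frac{R_j^2}2\int_{-\infty}^s|\psi_j|^2ds',\qquad H_j=\sum_{i<j}\frac{R_i^2}2\int_\R|\psi_i|^2ds.
\]
By \eqref{frozen}, $(u_j(R_js)e^{im_jy})_j$ is a critical point of $I_0$.

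\begin{lemma}\label{le:ker}
The kernel of $I_0''$ at this point is spanned by the $N$ translations in $s$.
\end{lemma}

\begin{proof}
Let $\bar H_j$ be the mean of $H_j$. The map $\psi_j\mapsto\psi_j\exp\big(i\int_0^y(H_j-\bar H_j)\big)$ preserves the moduli, so it is a smooth diffeomorphism. It fixes the critical point and its translates, and it replaces $H_j$ by $\bar H_j$ in $I_0$. We may therefore make this replacement. The Hessian then splits according to the harmonics
\[
e^{im_jy}\big(f_j(R_js)\cos ny+ig_j(R_js)\sin ny\big),\qquad n\ge0.
\]

If $n\ge1$, the first variations of the $\bar H_i$ vanish, so different rings decouple. Their second variations change $\om$ into $\om_j$ on the $j$-th ring. Drop the index $j$, and put $\ell=n/R$ and $F=\int_{-\infty}^suf$. The Hessian is a positive multiple of
\begin{multline*}
\int f'^2+g'^2+(\ell f+vg)^2+(\ell g+vf+uF)^2+2uvfF\\
+(\Om-v^2)(f^2+g^2)-\lambda u^{p-1}(pf^2+g^2).
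\end{multline*}
Since $u^2F^2+4uvfF=(2vF^2)'$, this equals $B_{\sigma,\ell}(f,g)$, which is nondegenerate by (A2).

If $n=0$, we are varying real profiles. After rescaling, the Euler-Lagrange equations for such profiles are
\[
-u_j''+\Om_ju_j=\lambda|u_j|^{p-1}u_j,\qquad\Om_j=\om+b_j^2+\sum_{i>j}(b_i^2-a_i^2),
\]
where $a_i,b_i$ are determined by $b_i-a_i=\frac12\int u_i^2$ and the first line of \eqref{chain}. An element of the kernel thus satisfies $L_+f_j=-\dot\Om_ju_j$, so $f_j\in\dot\Om_j\de_\Om u_j+\R u_j'$. Consequently $(\dot a_j,\dot\Om_j)_j$ solves the linearization of \eqref{chain}, and it vanishes by (A1).
\end{proof}

\begin{lemma}\label{le:LS}
For small $\e$ there are $\eta\in\cH$ and $c\in\R^N$, of class $C^1$ in $X$, such that $\psi_X=\Psi+\eta$ satisfies
\begin{equation}\label{proj}
S(\psi_X)=\sum c_jZ_j,\qquad\la\eta,Z_j\ra=0,\qquad\|\eta\|+|c|\le C\e_*.
\end{equation}
\end{lemma}

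\begin{proof}
{\it 1st step.} Let $\varpi=\sum_je^{-\alpha|s-X_j|}$, with $\alpha>0$ small and fixed. We claim that
\begin{equation}\label{garding}
\la S'(\Psi)\eta,w^2\eta\ra\ge C^{-1}\|\eta\|^2-C\|\varpi w\eta\|_2^2.
\end{equation}
Put $X_0=-\infty$ and $X_{N+1}=\infty$. On $(X_j,X_{j+1})$ let $\bar h=\sum_{i\le j}R_i\delta_i$. There
\[
|h-\bar h|+W|\om+A_0-\om_j|+W|\Psi|^{p-1}\le C\varpi+o(1).
\]
For $m\in m_1+\Z$ we have $m+\bar h\in\mu_j+\Z$. So (A3) gives
\[
(m+\bar h)^2+W\om_j\ge C^{-1}(1+m^2+\om W).
\]
Together with $|w'|\le C\e w$, this handles the local terms.

Each nonlocal term contains a factor $\int_{-\infty}^sW\,{\rm Re}(\bar\Psi\zeta)\,ds'$, with $\zeta=\eta$ or $\zeta=w^2\eta$. Its norm in $L^2_yL^\infty_s$ is at most $C\|\varpi w\eta\|_2$, and the remaining factor has norm at most $C\|\eta\|$ in $L^2_yL^1_s$. This proves \eqref{garding}. In particular $S'(\Psi)$ is Fredholm of index zero.

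{\it 2nd step.} We claim that
\[
S'(\Psi)\eta=F+\sum c_jZ_j,\quad\la\eta,Z_j\ra=0\qquad\Longrightarrow\qquad\|\eta\|+|c|\le C\|F\|_*.
\]
Otherwise there is a sequence with $\e\to0$, $\|\eta\|+|c|=1$ and $\|F\|_*\to0$. We may assume that $\e X$ and $c$ converge, and that each $\eta(X_j+\cdot,\cdot)$ converges weakly to some $\eta_j$.

Test the equation with fixed functions translated to the $X_j$. The translated profiles converge and decay exponentially, so in the limit $I_0''(\eta_1,\dots,\eta_N)$ is the combination of the translation modes with coefficients $\lim c_j$. Pairing with these modes gives $\lim c=0$. Lemma \ref{le:ker} and the orthogonality conditions then give $\eta_j=0$. By Rellich's theorem $\|\varpi w\eta\|_2\to0$, and \eqref{garding} gives $\|\eta\|\to0$, a contradiction.

{\it 3rd step.} The projected linear problem is therefore uniformly invertible. The contraction principle applies, by Proposition \ref{pr:frame} and Lemma \ref{le:res}. The implicit function theorem gives the dependence on $X$.
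\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:glue}]
We first find $X$ for which $c=0$.

{\it Case} (a). Up to exponentially small errors, $h$ and $A_0$ are independent of $y$, and near $X_j$ the function $V=(m_j+h)^2+W(\om+A_0)$ satisfies $V'=2\e W(\om+A_0)$. Integration by parts and \eqref{frozen} give
\[
\la S(\Psi),Z_j\ra=-\e\int W\Big((\om+A_0)U_j^2-\frac{2\lambda}{p+1}U_j^{p+1}\Big)+o(\e)=-\e R_jT_j+o(\e).
\]
Since translations lie in the kernel of $I_0''$, we have $\la S'(\Psi)\eta,Z_j\ra=o(\|\eta\|)=o(\e)$. The nonlinear remainder is also $o(\e)$. By \eqref{dPhi}, the vector $-\e^{-1}(\la S(\psi_X),Z_j\ra)_j$ converges uniformly to $\nabla\Phi$ as a function of $\e X$. The Brouwer degree gives a zero, and there $c=0$.

{\it Case} (b). Let $\cF=I_\e(\psi_X)$. By \eqref{proj},
\[
\la Z_i,\de_{X_j}\psi_X\ra=\la Z_i,\de_{X_j}\Psi\ra-\la\de_{X_j}Z_i,\eta\ra=-\la Z_i,Z_j\ra+o(1).
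\]
Hence $c=0$ at every critical point of $\cF$. We find one in three steps.

{\it 1st step: expansion of $\cF$.} We have $\cF=I_\e(\Psi)+O(\e_*^2)$, and $\e_*^2=o(\e)$. As the $m_j$ are distinct, the cross terms in $|\Psi|^2$, ${\rm Im}(\bar\Psi\Psi_y)$ and $h$ have zero mean in $y$. Their contribution to the polynomial part of $I_\e$ is therefore at least quadratic in the overlaps. The same is true of the tails of the $U_i^2$. By \eqref{overlap}, both are $O(\e_*^2)$. Freezing $W$, we obtain
\[
\cF=\Phi(\e X)-\frac\lambda{p+1}\Pi+O(\e),\qquad\Pi=\int W\Big(|\Psi|^{p+1}-\sum U_j^{p+1}\Big).
\]
Jensen's inequality and Taylor's formula give
\[
\Big(\sum U_j^2\Big)^{(p+1)/2}\le\frac1{2\pi}\int_0^{2\pi}|\Psi|^{p+1}dy\le M^{p+1}+CM^{p-1}M'^2.
\]
The lower bound shows that the $y$-mean of the integrand of $\Pi$ is nonnegative. By \eqref{cross}, it is at least $C^{-1}\e e^{-\beta_jt_j}$ near the $j$-th crossing. For the upper bound, $\max(U_j,U_{j+1})^{p-1}\min(U_j,U_{j+1})^2$ decays exponentially away from the crossing, because $(p-1)\max\kappa_i<2\min\kappa_i$. The other overlaps contribute $O(\e_*^2)$. Thus
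\[
C^{-1}\e\sum e^{-\beta_jt_j}\le\Pi\le C\e\Big(1+\sum e^{-\beta_jt_j}\Big).
\]
Since $\varphi'(\log R)=R\tau_N=0$, formula \eqref{dPhi} gives
\[
\Phi(\e X)=C_\e-\e R\sum_{j<N}\tau_jt_j+o(\e),
\]
with $C_\e$ independent of $(\xi,t)$. The function $\sum(R\tau_jt_j+C^{-1}e^{-\beta_jt_j})$ tends to $+\infty$ as $|t|\to\infty$. We can therefore fix $K$ so that, for small $\e$,
\begin{equation}\label{side}
\max_{\mathcal D\cap\{\max|t_j|=K\}}\cF<\min_{\mathcal D\cap\{t=0\}}\cF.
\end{equation}

{\it 2nd step: the derivative in $\xi$.} Shift all the $X_j$ by the same amount $d$, and use $s-d$ as the variable. In this frame $W$ becomes $e^{2\e d}W$, and the derivatives of $\Psi$ and $Z_j$ with respect to $d$ are $O(\e)$. The solution of \eqref{proj} is $C^1$ in $d$ in this frame too, by the implicit function theorem. Differentiating the orthogonality conditions gives $\la Z_j,\de_d\psi_X\ra=O(\e)$. Hence
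\[
\de_d\cF=\e\int W\Big((\om+A_0)|\psi_X|^2-\frac{2\lambda}{p+1}|\psi_X|^{p+1}\Big)+O(\e|c|).
\]
The integral is Lipschitz on bounded subsets of $\cH$, so it equals $\sum R_jT_j+O(\e_*)$. It follows that $\de_\xi\cF=\varphi'(\xi)+O(\e_*)$. As $\varphi''(\log R)>0$ and $\e_*=o(\e^{1/2+\iota})$, we get $\pm\de_\xi\cF>0$ on the faces $\mathcal D_\pm=\mathcal D\cap\{\xi=\log R\pm\e^{1/2+\iota}\}$.

{\it 3rd step: a critical point.} Consider the supremum of $\min\cF$ over paths in $\mathcal D$ from $\mathcal D_-$ to $\mathcal D_+$. Suppose that $\cF$ has no critical point in $\mathcal D$. Then there is a smooth vector field near $\mathcal D$ that equals $\pm\de_\xi$ near $\mathcal D_\pm$ and along which $\cF$ increases at a definite rate. Flow an almost optimal path for a short fixed time. Its ends leave through $\mathcal D_\pm$, and by \eqref{side} it cannot meet the other faces. So the new path contains a path in $\mathcal D$ from $\mathcal D_-$ to $\mathcal D_+$ whose minimum exceeds the supremum, which is absurd.

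{\it Conclusion.} In both cases $S(\psi_X)=0$, and Proposition \ref{pr:frame} gives a localized solution $\phi_k$. Its density has the dihedral symmetry, and its charge is $2\pi k(\sum R_j\delta_j+o(1))$.

By Fubini's theorem there is $s\in[X_j,X_j+1]$ for which $\eta(s,\cdot)$ is small in $H^1(0,2\pi)$, hence uniformly small. On the corresponding circle $\phi_k$ has degree $km_j$. The degrees are distinct, so each annulus between consecutive circles contains a zero, and by symmetry at least $k$ zeros.

Finally, the barycentre of $|\phi_k|^2$ is the origin, so this is the only possible centre of radial symmetry. Lemma \ref{le:radial} excludes it, because the degrees differ.
\end{proof}

\section{Solutions with two rings}\label{se:two}

\begin{lemma}\label{le:two}
Suppose that a stripe $\sigma$ satisfies $T=0$, $\om^+=\om$ and $ab\Lambda\neq0$. If $\om=0$, suppose also that $2|a|>|b|$. Then there is an admissible chain with $N=2$ that satisfies condition {\rm(a)} of Proposition \ref{pr:glue}.
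\end{lemma}

\begin{proof}
Take $\sigma_2=\sigma$ and $\sigma_1=(-b,\Om)$. The velocity of $\sigma_1$ runs from $-b$ to $-a$. It has the same $T$ and $\Lambda$ as $\sigma$, and its two frequencies are those of $\sigma$ interchanged. For small $t>0$ set
\[
R_1=\frac{1/2-t}{|a|},\qquad R_2=\frac{1/2+t}{|a|},\qquad m_1=-R_1b,\qquad m_2=m_1+{\rm sgn}\,a.
\]
Then \eqref{chain} holds, with $\om_0=\om_2=\om$ and $\om_1=\Om-a^2$. We check (A1)--(A3) for all small $t>0$.

Write $\delta'=d\delta/d\Om$ and $z=R_1/R_2$. The linearization of \eqref{chain} gives $\dot a_1=0$, $\dot a_2=z\delta'\dot\Om_1$, $\dot\Om_2=(1+2a\delta'(1+z))\dot\Om_1$, and
\[
\big[(1-2b\delta')\big(1+2a\delta'(1+z)\big)-2b\delta'z\big]\dot\Om_1=0.
\]
The bracket is affine in $z$ and equals $1$ at $z=-1$, so it has at most one zero. This gives (A1).

Inequality \eqref{fred} holds for both stripes on a half-line $\ell\ge2|a|-c$. By the analytic Fredholm theorem, this half-line contains only finitely many critical wavenumbers. Each $n/R_j$ is strictly monotone in $t$, so (A2) follows.

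For small $t>0$ we have $R_1b,R_2b\notin\Z$, which gives (A3) for $j=0,2$. For $j=1$ we have $|\mu_1|=1/2-t$, and the expression in (A3) tends to $\Om/(4a^2)>0$ as $t\to0$.

Choose such a $t$ with $m_1\in\Q$. A vector in the kernel of the Hessian of $\Phi$ gives a variation of the chain with $\dot T_1=\dot T_2=0$. Since $\dot\om_2=0$ and $ab\ne0$, formula \eqref{dT} gives $\dot\om_1=0$ and then $\dot\om_0=0$. As $\Lambda\neq0$, both stripes are stationary. The first line of \eqref{chain} now gives $\dot R_1=\dot R_2=0$.
\end{proof}

In the two parts of the proof of Theorem \ref{th:main} we leave aside the sign of the energy, which is given by Proposition \ref{pr:poho}.

\begin{proof}[Proof of Theorem \ref{th:main} for $p>7/3$]
Since $3\theta>3/4$, the equation $1+q+q^2=3\theta$ has a root $q<-1/2$. As $p\ne3$, we have $q\ne-1$ and $\gamma\ne1$. Choose $\Om$ with $c_0\Om^{(\gamma-1)/2}=1-q$, and let $a=q\sqrt\Om$. Then $b=\sqrt\Om$, $\om^+=0$, $T=0$ and
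\[
\frac\Lambda\Om=1+\gamma q=\frac{(1+2q)(1-q^2)}{1+q+q^2}\ne0.
\]
Lemma \ref{le:two} and Proposition \ref{pr:glue} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:waves}]
Again it suffices to find a stripe as in Lemma \ref{le:two}.

Let $p>3$, so that $|\gamma|<1$. Let $q_0\in(0,1)$ solve $1+q_0+q_0^2=3\theta$. For $q\in(q_0,1)$, the relations
\[
a=qb,\qquad b=\Big(\frac{3\theta\Om}{1+q+q^2}\Big)^{1/2},\qquad(1-q)b=c_0\Om^{\gamma/2}
\]
determine a stripe with $T=0$ and $0<a<b<\sqrt\Om$. In particular $\Lambda>0$. As $q\to q_0$ we have $\om^+\to0$. As $q\to1$ we have $\Om\to\infty$ and $\om^+/\Om\to1-\theta>0$. So $\om^+=\om$ for some $q$.

Let $p=3$, so that $\delta=2\sqrt\Om/\lambda$. Take
\[
a=-\sqrt\Om\Big(\sqrt{\tfrac{1-\lambda^{-2}}3}+\tfrac1\lambda\Big),\qquad
b=-\sqrt\Om\Big(\sqrt{\tfrac{1-\lambda^{-2}}3}-\tfrac1\lambda\Big).
\]
Then $T=0$, $ab=\frac\Om3(1-4\lambda^{-2})\neq0$ and $\Lambda=\frac{4\Om}3(1-\lambda^{-2})>0$. Since $b^2/\Om$ is a constant less than $1$, we can choose $\Om$ so that $\om^+=\om$.
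\end{proof}

\section{Static solutions for small powers}\label{se:small}

In this section $\om=0$ and $1<p\le7/3$, so that $\gamma\ge2$. We construct an admissible chain satisfying condition (b).

We parametrize stripes by the half-plane $a<b$, with $\Om=(\delta/c_0)^{2/\gamma}$ and $\Om'=d\Om/d\delta=2\Om/(\gamma\delta)$. Where $\Lambda\ne0$, the pair $(\om^-,\om^+)$ is an analytic local coordinate system; let $\de_\pm$ be the partial derivatives. By \eqref{dT}, the gradient of $-T$ in these coordinates is $(a,-b)$. Its Hessian is therefore the inverse of
\begin{equation}\label{matrix}
\frac{\de(\om^-,\om^+)}{\de(a,-b)}=\begin{pmatrix}-2a-\Om'&-\Om'\\-\Om'&2b-\Om'\end{pmatrix},
\end{equation}
whose determinant is $-4\Lambda/\gamma$. If $\Lambda<0$, then $a<0<b$. The matrix is then a rank one perturbation of a positive definite matrix and has positive determinant. Hence \emph{the Hessian of $-T$ is positive definite where $\Lambda<0$.}

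For $-1<q<1$, let $\sigma(q)$ be the stripe with $b=\sqrt\Om$ and $a=qb$. It has $\om^+=0$ and
\begin{equation}\label{outer}
c_0^2\Om^{\gamma-1}=(1-q)^2,\qquad c_0^2(\om^-)^{\gamma-1}=(1-q)^{\gamma+1}(1+q)^{\gamma-1}.
\end{equation}

\begin{lemma}\label{le:base}
There are $N\ge5$ and stripes $\sigma_1,\dots,\sigma_N$, with $\sigma_N=\sigma(q)$ and $-1<q<-1/\gamma$, such that
\begin{itemize}
\item[(i)] $\om_1^->0$, and $\om_j^+=\om_{j+1}^->0$ for $j<N$;
\item[(ii)] $\Lambda_j<0$ for all $j$, and $\max\Om_j<2\min\Om_j$;
\item[(iii)] $T_j>0$ for $j<N$, and $T_1+\dots+T_N=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $-1<q<-1/\gamma$ the stripe $\sigma(q)$ has $\Lambda<0$. It also has $T<0$, since $(1+q+q^2)/3\ge1/4\ge\theta$ and the two equalities cannot hold together. The last expression in \eqref{outer} has its maximum over $(-1,1)$ at $q=-1/\gamma$. On $(-1,-1/\gamma)$ it increases from $0$ to a number greater than $1$.

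For $1/\gamma<z\le3\theta$, consider the stripe with $a=-b$ and $b^2=z\Om$. It satisfies
\begin{gather*}
\Lambda<0,\qquad T=2\delta\Om(\theta-z/3),\qquad c_0^2\Om^{\gamma-1}=4z,\\
c_0^2(\om^\pm)^{\gamma-1}=4z(1-z)^{\gamma-1}\in(0,1].
\end{gather*}
So its frequency equals $\om^-$ of $\sigma(q)$ for exactly one $q=q(z)\in(-1,-1/\gamma)$. Take $N-1$ copies of this stripe, followed by $\sigma(q(z))$. As $z\uparrow3\theta$, the ratio $-T_N/T_1$ tends continuously to $+\infty$. It thus takes an integer value $N-1\ge4$.

Finally, $(\Om_1/\Om_N)^{\gamma-1}=4z/(1-q)^2$, and
\[
\frac1\gamma<\frac{4z}{(1-q)^2}<\frac{12\gamma^2}{(\gamma+2)(\gamma+1)^2}<\gamma.
\]
Since $\gamma\le2^{\gamma-1}$, we get $1/2<\Om_1/\Om_N<2$.
\end{proof}

Nearby lists of stripes with matching frequencies and $\om_N=0$ are parametrized by $P=(\om_0,\dots,\om_{N-1})$. Define
\[
G(P)=-\sum_{j=1}^NT_j,\qquad J=\nabla G,\qquad\text{so that}\quad J_0=a_1,\quad J_i=a_{i+1}-b_i\ \ (i\ge1).
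\]
The function $G$ is analytic, its Hessian is positive definite, and $J\neq0$. Let $\Sigma$ be a small connected piece of the hypersurface $\{G=0\}$ on which the conclusions of Lemma \ref{le:base} persist. The map
\begin{equation}\label{gauss}
\Sigma\times(0,\infty)\to\R^N,\qquad(P,R)\mapsto RJ(P),
\end{equation}
is a local diffeomorphism. Indeed, if $\dot RJ+RD^2G\,\dot P=0$ with $\dot P$ tangent to $\Sigma$, the scalar product with $\dot P$ gives $\dot P=0$, and then $\dot R=0$. After passing to a smaller piece, we may thus assume that no sum $J_i+\dots+J_{i'}$, $i\le i'$, vanishes on $\Sigma$. In particular, any $N-1$ of the $\om_i$ are local coordinates on $\Sigma$.

Each $(P,R)\in\Sigma\times(0,\infty)$ gives a chain with all radii equal to $R$ and with distinct windings $m_j=R(J_0+\dots+J_{j-1})$. For equal radii, \eqref{chain} prescribes $RJ(P)$, so (A1) holds. Differentiating this relation in $\xi=\log R$ and using $\varphi'=-RG$, we find
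\[
\varphi''(\log R)=R\,J\cdot(D^2G)^{-1}J>0.
\]
As $2(p-1)^2\le32/9<4$, all of condition (b) holds. Since $\om_j>0$ for $j<N$, the chain is admissible provided that
\begin{equation}\label{need}
\begin{gathered}
RJ_1,\dots,RJ_{N-1}\in\Z,\qquad Ra_1\in\Q\setminus\Z,\qquad Rb_N\notin\Z,\\
R\ell\notin\Z\quad\text{whenever $\ell$ is critical for some $\sigma_j$}.
\end{gathered}
\end{equation}

By Lemma \ref{le:app}, after shrinking $\Sigma$ again, the critical wavenumbers of $\sigma_j$ are among the values of finitely many positive analytic functions of $(\om_{j-1},\om_j)$. For $j<N$ all these values are critical. Let $\mathcal K$ be the finite set consisting of all these functions together with $a_1$ and $b_N$.

\begin{lemma}\label{le:indep}
No $f\in\mathcal K$ coincides on $\Sigma$ with a linear combination of $J_1,\dots,J_{N-1}$ with constant coefficients.
\end{lemma}

\begin{proof}
Suppose that $f$ belongs to the stripe $\sigma_j$ and that $H=\sum_{i=1}^{N-1}n_iJ_i-f$ vanishes on $\Sigma$. Put $n_0=n_N=0$, so that
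\[
H=-\sum_{i=1}^N(n_{i-1}\de_-+n_i\de_+)T_i-f.
\]

{\it 1st step: localization.} On $\Sigma$ we have $\nabla H=\alpha\nabla G$ for some function $\alpha$. The first component shows that $\alpha$ depends only on $(\om_0,\om_1)$. The last shows that it depends only on $(\om_{N-2},\om_{N-1})$. These four variables are independent on $\Sigma$, so $\alpha$ is constant.

Each $\de_{\om_i}(H-\alpha G)$ depends on at most three variables and vanishes on $\Sigma$. Hence it vanishes on an open subset of $\R^N$. Taking the mixed derivative in $\om_{i-1}$ and $\om_i$, we obtain, on an open set of stripes,
\begin{equation}\label{mixed}
(n_{i-1}\de_-+n_i\de_+-\alpha)\,\de_-\de_+T=0\qquad(1\le i\le N-1,\ i\ne j).
\end{equation}

{\it 2nd step: \eqref{mixed} forces $n_{i-1}=n_i=0$.} By \eqref{matrix}, $\de_-\de_+T=\Om/(2\delta\Lambda)$, and the vector fields $\Lambda\de_\pm$ are analytic on the whole half-plane $a<b$. On the curve $\Lambda=0$ we have $\Om'=-2ab/\delta$, and therefore
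\begin{gather*}
\Lambda(n_{i-1}\de_-+n_i\de_+)=-\frac\gamma{2\delta}(n_{i-1}b-n_ia)(b\de_a+a\de_b),\\
(b\de_a+a\de_b)\Lambda=\gamma(a^2+b^2)+2ab>0.
\end{gather*}
Multiplied by $\Lambda^3$, identity \eqref{mixed} extends analytically to the half-plane. On $\Lambda=0$ it reduces to $n_{i-1}b=n_ia$. Along this curve $a/b$ takes every negative value, because $\gamma\neq1$. Hence $n_{i-1}=n_i=0$.

{\it 3rd step: conclusion.} If $j\ne N-1$, all the $n_i$ vanish, which contradicts $f\neq0$. If $j=N-1$, we are left with $f=n(a_N-b_{N-1})$ for some $n\ne0$. Thus $B_{\sigma_{N-1},\ell}$ is degenerate at $\ell=n(a_N-b_{N-1})$, for an open set of pairs $(\sigma_{N-1},\sigma(q))$ with matching frequencies.

Starting from one such pair, keep $b_{N-1}/\sqrt{\Om_{N-1}}\in(0,1)$ fixed and let $q$ decrease to $-1$. By \eqref{outer}, $\om_{N-1}$ decreases to zero, and so does $\Om_{N-1}$. The ratio $a_{N-1}/\sqrt{\Om_{N-1}}$ increases and stays in $(-1,1)$, so \eqref{fred} holds throughout. By the analytic Fredholm theorem, the form is degenerate along the whole path. But $a_N$ has a nonzero limit, so $|\ell|/\sqrt{\Om_{N-1}}\to\infty$ and the form becomes coercive. This is a contradiction.
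\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for $p\le7/3$]
By Lemma \ref{le:indep} and analyticity, each relation $f=\sum_{i\ge1}n_iJ_i$ holds only on a null subset of $\Sigma$. So there is $P\in\Sigma$ at which no $f(P)$, $f\in\mathcal K$, lies in the rational span of $J_1(P),\dots,J_{N-1}(P)$.

Let $\Gamma$ be the additive group generated by these $J_i(P)$ and all the $f(P)$. There is a homomorphism $\chi:\Gamma\to\R$ that vanishes on the $J_i(P)$, $i\ge1$, and on none of the $f(P)$. After scaling, $0<|\chi(f(P))|<1$ for all $f\in\mathcal K$. Kronecker's theorem, applied to a $\Z$-basis of $\Gamma$, gives real numbers $r_\nu\to\infty$ with
\[
\dist\big(r_\nu z-\chi(z),\Z\big)\to0\qquad\text{for every }z\in\Gamma.
\]
In particular there are vectors in $\Q\times\Z^{N-1}$ at distance $o(1)$ from $r_\nu J(P)$. Divide them by $r_\nu$ and invert \eqref{gauss} near $(P,1)$. This shows that they have the form $R_\nu J(P_\nu)$, with
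\[
P_\nu\in\Sigma,\qquad|P_\nu-P|=o(1/r_\nu),\qquad R_\nu=r_\nu+o(1).
\]
For $f\in\mathcal K$ it follows that $R_\nu f(P_\nu)=r_\nu f(P)+o(1)$, which is not an integer for large $\nu$. Thus \eqref{need} holds at $(P_\nu,R_\nu)$. Fix one such $\nu$ and apply Proposition \ref{pr:glue}.
\end{proof}

\section{Energy and symmetry of static solutions}\label{se:energy}

We need the Nehari and Pohozaev identities. They are known (see \cite{GZ}, and \cite{AP} in the radial case), and we recall the short argument.

\begin{proposition}\label{pr:poho}
Every static localized solution satisfies
\begin{equation}\label{poho}
\|D\phi\|_2^2=\frac{p-1}2\int A_0|\phi|^2dx=\frac{(p-1)\lambda}{p+1}\|\phi\|_{p+1}^{p+1}.
\end{equation}
In particular $E=\frac{(p-3)\lambda}{2(p+1)}\|\phi\|_{p+1}^{p+1}$.
\end{proposition}

\begin{proof}
Testing \eqref{stat} with $\phi$ gives $\|D\phi\|_2^2+\int A_0|\phi|^2=\lambda\|\phi\|_{p+1}^{p+1}$. By \eqref{stat}, the integrable tensor
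\[
2\,{\rm Re}(\overline{D_i\phi}\,D_j\phi)-\delta_{ij}\Big(|D\phi|^2+A_0|\phi|^2-\frac{2\lambda}{p+1}|\phi|^{p+1}\Big)
\]
is divergence free. Testing it with a truncation of the field $x$ shows that its trace has zero integral. Hence $\int A_0|\phi|^2=\frac{2\lambda}{p+1}\|\phi\|_{p+1}^{p+1}$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\begin{proof}[Proof of Theorem \ref{th:non}]
Suppose that $\rho=|\phi|^2$ has no zeros. Test \eqref{A0} with the compactly supported function $(A_0-t)^+$ and let $t\downarrow0$. We obtain
\[
\frac12\int A_0\rho\le\int\frac{|{\bf j}|^2}\rho=\|D\phi\|_2^2-\big\|\nabla|\phi|\big\|_2^2<\frac{p-1}2\int A_0\rho.
\]
By \eqref{poho} the last integral is positive, so $p>2$.

Suppose now that $\rho$ is radial, say about the origin. By Lemma \ref{le:radial} we may write $\phi=u(r)e^{im\vartheta}$. Put $z(r)=m+\frac12\int_0^rtu^2(t)\,dt$. Then $A_0'=-zu^2/r$, and
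\[
\int A_0\rho\,dx=8\pi\int_0^\infty\frac{z(z-m)z'}{r^2}\,dr,\qquad
\|D\phi\|_2^2>4\pi\int_0^\infty\frac{z^2z'}{r^2}\,dr.
\]
So \eqref{poho} gives $\int_0^\infty Y'r^{-2}dr<0$, where
\begin{align*}
Y(r)&=\int_m^{z(r)}\big((2-p)\zeta^2+(p-1)m\zeta\big)\,d\zeta\\
&=\frac{z-m}6\Big((4-2p)z^2+(p+1)mz+(p+1)m^2\Big).
\end{align*}
The function $Y$ is bounded. It is $o(r^2)$ at the origin, since $u(0)=0$ when $m\ne0$. Integration by parts gives $\int_0^\infty Yr^{-3}dr<0$.

On the other hand $z\ge m$, and the quadratic form in $(z,m)$ above has discriminant $(p+1)(9p-15)$. If $p\le5/3$ this forces $Y\ge0$, a contradiction.
\end{proof}

\appendix
\section{Critical wavenumbers}

Here $1<p<3$.

\begin{lemma}\label{le:app}
Let $\mathcal U$ be a nonempty open subset of one of the families $\{\sigma:\om^\pm>0\}$ and $\{\sigma(q):-1<q<1\}$. On some nonempty open subset of $\mathcal U$ there are finitely many positive analytic functions whose values include all the critical wavenumbers. For the first family, they can be chosen so that all their values are critical.
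\end{lemma}

\begin{proof}
We use the parameters $(a,b,\ell)/\sqrt\Om$, in which the form \eqref{B} is polynomial, and so write $\Om=1$. We first show that, near each point with $\ell\ge0$, the degenerate parameters lie in the zero set of a nonzero analytic function. Where \eqref{fred} holds, a finite dimensional reduction shows that they are exactly the zeros of an analytic function. It then suffices to find one nondegenerate point in each connected region.

{\it 1st step: the first family.} Condition \eqref{fred} holds for $-1<a<b<1$ and all real $\ell$, and the form is coercive for large $\ell$.

{\it 2nd step: the second family, $\ell\neq1$.} Now $b=1$ and $a=q$. The region $\ell>1$ is treated as before. In the region $|\ell|<1$, the form remains Fredholm at $q=1$, where $v\equiv1$ and the nonlocal terms disappear. At $q=1$, $\ell=0$, its kernel is spanned by $(u',0)$ and $(0,u)$. For small $\ell$ the reduced matrix is
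\[
\ell^2\,{\rm diag}\big(\|u'\|_2^2-4\la L_-^{-1}u',u'\ra,\ \|u\|_2^2-4\la L_+^{-1}u,u\ra\big)+O(\ell^3).
\]
Since $L_-(su)=-2u'$ and $L_+\de_\Om u=-u$, the diagonal entries are $(\theta-1)\|u\|_2^2$ and $(1+\gamma)\|u\|_2^2$. Neither vanishes, so the form is nondegenerate for small $\ell\ne0$.

{\it 3rd step: the second family near $\ell=1$.} There is a small $\alpha>0$ such that every element $(f,g)$ of the kernel satisfies
\[
-(f\pm g)''+(1\pm\ell)^2(f\pm g)=O(e^{-3\alpha s})\qquad\text{as }s\to+\infty.
\]
Let $\zeta$ be a smooth function equal to $0$ for $s<0$ and to $1$ for $s>1$. If $0<|\ell-1|<\alpha/2$, variation of constants gives
\[
(f,g)=F+t\,\zeta(s)e^{-\nu s}(1,-1),\qquad(1+e^{\alpha s})F\in H^2(\R)^2,\quad t\in\R,
\]
with $\nu=|\ell-1|$.

Now fix a sign and put $\nu=\pm(\ell-1)$. Applying the operator of $B_{\sigma,\ell}$ to this expression defines a map from the pairs $(F,t)$ into $(1+e^{\alpha s})^{-1}L^2(\R)^2$. This map is analytic in $(q,\ell)$ in a full neighbourhood of $\ell=1$. It is Fredholm, because $|q|<1$ and $\alpha\ne|1\pm\ell|$. So its failure to be injective is an analytic condition on $(q,\ell)$. On the side where $\nu>0$ this condition is equivalent to degeneracy, and by the second step it does not hold identically. The two signs together cover all the degenerate parameters with $\ell\ne1$, and we add the hyperplane $\ell=1$.

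{\it 4th step: conclusion.} Critical wavenumbers are locally bounded, so finitely many of the analytic functions above suffice. Choose a stripe at which none of them vanishes identically in $\ell$, and apply the Weierstrass preparation theorem at each of the finitely many relevant zeros. On an open set where the number of distinct complex roots is maximal, the roots are analytic. On a smaller open set, each root is either always or never real and positive. We keep those that are.
\end{proof}

\end{document}
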